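\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\ex{{\rm ex}}
\def\TT{{\mathcal T}}

\title{A short proof for hypergraph blowups of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a tree with parts of sizes $s$ and $t$. Replacing the vertices
of the first part by $a$-sets and those of the second by $b$-sets turns $T$
into an $r$-uniform hypergraph $T(a,b)$, where $r=a+b$. F\"uredi, Jiang,
Kostochka, Mubayi and Verstra\"ete proved that for $a>b$,
\[ \ex_r(n,T(a,b))\le (t-1)\binom n{r-1}+o(n^{r-1}). \]
We give a short, self-contained proof, based on one greedy lemma and one
counting lemma.

For $a,b\ge2$ the method does not depend on which of $a,b$ is larger, so
$t$ can be replaced by $\min\{s,t\}$. This is the bound conjectured by the
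same authors. Their stability and exact theorems also follow quickly.
\end{abstract}

\section{Paths}

\subsection{Definitions and two constructions}

We identify an $r$-graph on $[n]=\{1,\dots,n\}$ with its family of edges.
The Tur\'an number $\ex_r(n,F)$ is the largest size of such an $r$-graph
with no copy of $F$. Write $\tau(F)$ for the least size of a set meeting
all edges of $F$, and $\sigma(F)$ for the least size of a {\em crosscut},
a set meeting each edge exactly once.

Let $\Psi_c(n,r)$ consist of the $r$-sets that meet $[c]$, and
$\Psi^1_c(n,r)$ of those that meet $[c]$ in one vertex. The first is
$F$-free if $c<\tau(F)$, and the second if $c<\sigma(F)$. Each has
$c\binom n{r-1}-O(n^{r-2})$ edges.

\medskip
{\bf Notation.} The family of $p$-subsets of edges of an $r$-graph $H$ is
$\partial_pH$, and $\partial H=\partial_{r-1}H$. We write $E-x$ for
$E\setminus\{x\}$. In asymptotic statements $n\to\infty$, and implied
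constants depend only on $r$ and the forbidden tree.

\medskip
{\bf Aims of this paper.} Our main aim is a simpler proof of the main
theorem of F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{FJKMV},
stated below as Theorem~\ref{main}. The whole proof is in
Section~\ref{asym}, and it quotes no other result. The later sections draw
further consequences from the same two lemmas.

\subsection{Paths in graphs and hypergraphs}

Erd\H os and Gallai~\cite{EG} showed that an $n$-vertex graph with more than
$(\ell-1)n/2$ edges contains the path $P_\ell$ with $\ell$ edges. The
$(a,b)$-path $P_\ell(a,b)$ arises when the vertices of $P_\ell$ are replaced
by disjoint sets of sizes $a,b,a,b,\dots$ in turn.

F\"uredi and \"Ozkahya~\cite{FO} found its Tur\'an number for $\ell=3$,
$r=a+b\ge3$ and large $n$. The asymptotics were obtained in~\cite{FJKMV} for
odd $\ell$, and for even $\ell$ when $a>b$. F\"uredi and Kostochka~\cite{FK}
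settled $\ell=4$. Theorem~\ref{sym} below contains the following result,
conjectured in~\cite{FJKMV}.

\begin{theorem}\label{path}
If $a,b\ge2$, $r=a+b$ and $\ell\ge3$, then
\[ \ex_r(n,P_\ell(a,b))=
 \Big\lfloor\frac{\ell-1}2\Big\rfloor\binom n{r-1}+o(n^{r-1}). \]
\end{theorem}

\section{Blowups of trees, the main results}

Throughout, $T$ is a tree with parts $U$ and $V$, where $|U|=s\ge2$ and
$|V|=t\ge2$, and $a,b$ are positive integers with $a+b=r$. Take pairwise
disjoint sets $A_u$ of size $a$ for $u\in U$, and $B_v$ of size $b$ for
$v\in V$. The {\em $(a,b)$-blowup} of $T$ is
\[ \TT=T(a,b)=\{A_u\cup B_v: uv\in E(T)\}. \]
It has $k=as+bt$ vertices. As $T$ is connected, a crosscut takes one vertex
from each $A_u$ or one from each $B_v$. So $\sigma(\TT)=\min\{s,t\}$, and
the construction $\Psi^1$ gives
\begin{equation}\label{lower}
 \ex_r(n,\TT)\ge(\min\{s,t\}-1)\binom n{r-1}-O(n^{r-2}).
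\end{equation}

\begin{theorem}[{\cite[Theorem 6]{FJKMV}}]\label{main}
If $a>b\ge1$, then every $\TT$-free $r$-graph $H$ on $[n]$ satisfies
\[ |H|\le(t-1)\binom n{r-1}+o(n^{r-1}). \]
By~\eqref{lower}, this is asymptotically best possible when $t\le s$.
\end{theorem}

The proof in~\cite{FJKMV} covers the $a$-sets of high degree by a small set,
proves a weighted embedding lemma for ``templates'', and averages over
templates built from a random subset and a random partition into $b$-sets.
We need none of these steps. Our error term is $O(n^{r-2})$ for $b\ge2$ and
$O(n^{r-1-1/(2r-1)})$ for $b=1$, against $O(n^{r-1-1/(3r)})$ there.

Two later results give parts of Theorem~\ref{main}. F\"uredi and
Kostochka~\cite{FK} treat trees of diameter four, using F\"uredi's
intersection semilattice lemma~\cite{F}. Kalai's conjecture on tight trees is
now a theorem, with a proof found by GPT-6 Astra and presented by Mubayi and
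Verstra\"ete~\cite{MV}. Applied to a tight tree on $k$ vertices containing
$\TT$, it gives the coefficient $(a(s-1)+b(t-1))/r$. This is at most $t-1$
only when $s\le t$, so it misses every sharp case of Theorem~\ref{main}
except $s=t$.

Our argument also proves the bound in~\cite[Conjecture 12]{FJKMV}.

\begin{theorem}\label{sym}
If $a,b\ge2$, then
$\ex_r(n,\TT)=(\min\{s,t\}-1)\binom n{r-1}+o(n^{r-1})$.
For $r\ge5$ the error term is $O(n^{r-2})$.
\end{theorem}

For $a>b$, the next statement is~\cite[Theorem 7]{FJKMV}.

\begin{theorem}\label{exact}
Let $a,b\ge2$, $r\ge5$ and $t\le s$, and let $V$ contain a leaf of $T$.
For large $n$,
\[ \ex_r(n,\TT)\le\binom nr-\binom{n-t+1}r. \]
If $\tau(\TT)=t$, then equality holds and $\Psi_{t-1}(n,r)$ is the unique
extremal $r$-graph.
\end{theorem}

{\bf Ideas taken from earlier work.} Recording a small cover of each link,
and counting edges through these covers, was used for sunflowers by
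Brada\v c, Buci\'c and Sudakov~\cite{BBS}. Giving almost every edge a center
is a standard outcome of the delta-system method~\cite{FF,FJ,FK}. Our
Claim~1 and our division into cases parallel~\cite{FK}, with
Lemmas~\ref{greedy} and~\ref{count} in place of the semilattice lemma.
Lifting a copy of $T(a,b-1)$ to a copy of $\TT$ comes from the stability
section of~\cite{FJKMV}, and Sections~\ref{stab} and~\ref{ex} follow the
outline of that paper.

\section{Asymptotics}\label{asym}

\subsection{Set mappings and two lemmas}

A {\em set mapping of width $c$} assigns to every $X\subseteq[n]$ a set
$C(X)\subseteq[n]\setminus X$ of at most $c$ vertices. A {\em split} of an
edge $E$ is a pair $(A,B)$ with $A\cup B=E$, $|A|=a$ and $|B|=b$. The first
lemma records where a greedy embedding of $\TT$ gets stuck. It holds for all
$a,b\ge1$.

\begin{lemma}\label{greedy}
Let $P$ be a family of splits of edges of a $\TT$-free $r$-graph. There is a
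set mapping $C$ of width $2k$ such that for every $(A,B)\in P$,
\begin{equation}\label{block}
 C(A)\cap B\ne\emptyset\quad\text{or}\quad C(B)\cap A\ne\emptyset.
\end{equation}
If $b=1<a$ and no vertex lies both in a first part and in a second part of
members of $P$, then moreover $|C(A)|\le t-1$ for all $a$-sets $A$.
\end{lemma}

\begin{proof}
Start with every $C(X)$ empty, and repeat the following step until $P$ is
empty. Take a largest subtree $T'$ of $T$ whose vertices can be represented
by disjoint sets, with first parts for $U$ and second parts for $V$, so that
its edges become members of $P$. Let $W$ be the union of these sets. Since
$T'\ne T$, some vertex $x$ of $T'$ has a neighbor outside $T'$.

Suppose $x\in U$ is represented by $A$; the case $x\in V$ is symmetric. By
maximality, every $B$ with $(A,B)\in P$ meets $W$. Add to $C(A)$ the vertices
of $W$ that lie in such sets $B$, and delete these splits from $P$. At least
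one split is deleted, and all deleted splits satisfy~\eqref{block}.

A set is treated at most once as a first part and once as a second part, so
the width is at most $2k$. Under the extra hypothesis, each vertex added to
$C(A)$ represents a vertex of $V$ in $T'$. There are at most $t-1$ of these,
because a neighbor of $x$ is missing from $T'$.
\end{proof}

Let $P$ consist of all splits of a $\TT$-free $r$-graph $H$.
By~\eqref{block}, every edge has the form $f\cup\{x\}$ with $f\in\partial H$
and $x\in C(X)$ for some $X\subseteq f$. Hence
\begin{equation}\label{shadow}
 |H|\le 2^rk\,|\partial H|.
\end{equation}

Given a set mapping $C$ and an $r$-set $E$, call $x\in E$ {\em forced} if
$x\in C(X)$ for some $X\subseteq E$. Call $E$ {\em regular} if
\begin{equation}\label{reg}
 \text{whenever $X\subseteq E$ and $C(X)$ meets $E$, the set $E\setminus X$
 has exactly one forced vertex.}
\end{equation}

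\begin{lemma}\label{count}
If $C$ has width $c$, then all but at most $4^rc^2n^{r-2}$ of the $r$-sets
are regular.
\end{lemma}

\begin{proof}
If $E$ is not regular, there are $X\subseteq E$, a vertex $x\in C(X)\cap E$,
and a second forced vertex $y\in E\setminus X$. There are at most $n^{r-2}$
choices for $E-x-y$. This set contains $X$, so it leaves at most $2^rc$
choices for $x$. As $y$ is forced, $E-y$ then leaves at most $2^rc$ choices
for $y$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} for $b\ge2$}\label{big}

We use only that $a,b\ge2$ and $r\ge5$. Apply Lemma~\ref{greedy} to all
splits of $H$. By Lemma~\ref{count}, all but $O(n^{r-2})$ edges are regular.

\medskip
{\bf Claim 1.} {\em A regular edge $E$ has exactly one forced vertex $v$,
which we call its center. Moreover, $v\in C(B)$ for every $b$-set
$B\subseteq E-v$.}

\begin{proof}
By~\eqref{block} and~\eqref{reg}, in every split of $E$ some part has exactly
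one forced vertex. If there were two or three forced vertices, we could put
them all in the larger part. If there were four or more, we could put at
least two in each part. So there is exactly one. A $b$-set $B\subseteq E-v$
has no forced vertex, so~\eqref{block} shows that $C(B)$ meets $E$. It can
do so only in $v$.
\end{proof}

For an $(r-1)$-set $f$, let $N(f)$ be the set of $v$ such that $f\cup\{v\}$
is a regular edge with center $v$. For a nonempty set $S$, let
$G_S=\{f:S\subseteq N(f)\}$. If an $(r-2)$-set $g$ lies in $\partial G_S$ and
$B$ is any $b$-subset of $g$, then $S\subseteq C(B)$ by Claim~1. Such a $B$
exists since $a\ge2$. So each $g$ lies in at most $2^{2k}$ of these shadows,
and
\begin{equation}\label{sum}
 \sum_S|\partial G_S|=O(n^{r-2}).
\end{equation}

If $|S|=t$, then $G_S$ contains no $T(a,b-1)$. Otherwise we could add one
vertex of $S$ to each of the $t$ sets of size $b-1$ and obtain $\TT$ in $H$.
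Applying~\eqref{shadow} to these $(r-1)$-graphs, and then~\eqref{sum}, we get
\begin{equation}\label{excess}
 \sum_f\binom{|N(f)|}t=\sum_{|S|=t}|G_S|=O(n^{r-2}).
\end{equation}
Since $d\le t-1+\binom dt$ for every integer $d\ge0$,
\begin{equation}\label{total}
 |H|=\sum_f|N(f)|+O(n^{r-2})\le(t-1)\binom n{r-1}+O(n^{r-2}).
\end{equation}
This proves Theorem~\ref{main} for $b\ge2$. \qed

\medskip
Exchanging $(U,a)$ with $(V,b)$ gives~\eqref{total} with $s$ in place of $t$.
Together with~\eqref{lower}, this proves Theorem~\ref{sym} for $r\ge5$.

\subsection{Proof of Theorem~\ref{main} for $b=1$}\label{one}

Color $[n]$ with $q$ colors so that at most $\binom r2|H|/q$ edges repeat a
color; a random coloring achieves this on average. Call the other edges
{\em rainbow}. For each set $I$ of $r-1$ colors, let $P_I$ consist of the
splits $(A,\{y\})$ of rainbow edges in which $A$ has color set $I$. The
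second part of Lemma~\ref{greedy} applies to $P_I$ and gives a set mapping
$C_I$.

Each $A$ has only one color set $I$, and $|C_I(A)|\le t-1$. So at most
$(t-1)\binom n{r-1}$ edges have a split $(A,\{y\})\in P_I$ with
$y\in C_I(A)$.

Let $E$ be any other rainbow edge, and put $C(X)=\bigcup_IC_I(X)$, a set
mapping of width $2kq^{r-1}$. By~\eqref{block}, $C(\{y\})$ meets $E$ for every
$y\in E$. If $E$ were regular with $m$ forced vertices, then each $E-y$ would
contain exactly one of them. Summing over $y$ would give $(r-1)m=r$, which is
impossible for $r\ge3$. So $E$ is not regular, and Lemma~\ref{count} yields
\[ |H|\le(t-1)\binom n{r-1}+\binom r2\frac{|H|}q+O(q^{2r-2}n^{r-2}). \]
By~\eqref{shadow}, $|H|=O(n^{r-1})$. Taking $q=\lceil n^{1/(2r-1)}\rceil$
completes the proof of Theorem~\ref{main}. \qed

\section{Stability}\label{stab}

In this section and the next, $\TT$ satisfies the hypotheses of
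Theorem~\ref{exact}, and $H$ is a $\TT$-free $r$-graph on $[n]$.

For a $(t-1)$-set $S$, let $L_S$ be the family of $(r-1)$-sets
$f\subseteq[n]\setminus S$ with $f\cup\{v\}\in H$ for all $v\in S$. As long as
some $(r-2)$-set lies in between $1$ and $k$ remaining members, delete those
members. What is left is the {\em core} $K_S$, the largest subfamily of $L_S$
in which each $(r-2)$-set has degree $0$ or more than $k$.

\begin{theorem}\label{stable}
If $|H|\ge(t-1)\binom n{r-1}-o(n^{r-1})$, then
$|K_S|=\binom n{r-1}-o(n^{r-1})$ for some $(t-1)$-set $S$. In particular,
by~\eqref{total}, only $o(n^{r-1})$ edges of $H$ miss $S$.
\end{theorem}

\subsection{Edges that overlap a core}

By exchanging vertices one at a time, we see that
\begin{equation}\label{swap}
 \text{if $X\subseteq f\in K_S$ and $|W|\le k$, then some $f'\in K_S$ has
 $X\subseteq f'$ and $(f'\setminus X)\cap W=\emptyset$.}
\end{equation}

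{\bf Claim 2.} {\em An edge of $H$ that shares at least $a$ vertices with a
member of $K_S$ meets $S$.}

\begin{proof}
Suppose the edge misses $S$, and split it as $(A,B)$ with $A$ inside a member
of $K_S$. Let $w\in V$ be a leaf with neighbor $u$. Represent $u$ by $A$, and
use~\eqref{swap} to grow a copy of $(T-w)(a,b-1)$ in $K_S$ that avoids $B$.
Add one vertex of $S$ to each of its $t-1$ sets of size $b-1$. Together with
$A\cup B$ this is a copy of $\TT$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{stable}}

By~\eqref{excess}, \eqref{total} and the lower bound on $|H|$, all but
$o(n^{r-1})$ sets $f$ have $|N(f)|\ge t-1$. Each of them lies in some $G_S$
with $|S|=t-1$. Now $G_S\subseteq L_S$, and the deletion process applied to
$G_S$ shows that $|G_S\setminus K_S|\le k|\partial G_S|$. So
by~\eqref{sum}, almost every $(r-1)$-set lies in a core.

Suppose a member of $K_S$ and a member of $K_{S'}$ share an $a$-set $A$.
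By~\eqref{swap}, some $f\in K_{S'}$ contains $A$ and misses $S$. Claim~2,
applied to $f\cup\{v\}$ for each $v\in S'$, gives $S'=S$.

Choose distinct vertices $x_1,\dots,x_{2r-2}$ uniformly at random, and put
$f_i=\{x_i,\dots,x_{i+r-2}\}$ for $1\le i\le r$. With probability $1-o(1)$
every $f_i$ lies in a core. Consecutive ones share $r-2\ge a$ vertices, so
they then all lie in the same core. Hence for some value of $f_1$, the unique
core containing $f_1$ contains almost all $(r-1)$-sets disjoint from $f_1$.
\qed

\section{Exact results}\label{ex}

We prove Theorem~\ref{exact}. Let $|H|\ge|\Psi_{t-1}(n,r)|$, take $S$ from
Theorem~\ref{stable}, and let $H_0$ be the family of edges missing $S$. It is
enough to show that $H_0=\emptyset$, since then $H\cong\Psi_{t-1}(n,r)$.
Suppose that $H_0\ne\emptyset$.

Among the $(r-1)$-subsets of $[n]\setminus S$, let $\mu$ be the number outside
$L_S$ and $\nu$ the number outside $K_S$. Then $\nu=o(n^{r-1})$. At least
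$\mu$ of the $r$-sets meeting $S$ are absent from $H$, so $|H_0|\ge\mu$.

Suppose $K_S$ is reached from $L_S$ in $j$ steps, so that $\nu-\mu\le kj$. The
$j$ sets of size $r-2$ used in these steps lie in no member of $K_S$, so
$j(n-t-r+3)\le(r-1)\nu$. For large $n$ it follows that
$\nu\le2\mu\le2|H_0|$.

By Claim~2, no set in $\partial_aH_0$ lies in a member of $K_S$. Therefore
\[ |\partial_aH_0|\binom{n-t+1-a}{b-1}\le\binom{r-1}a\nu,
 \qquad\text{and so}\qquad |\partial_aH_0|=O(|H_0|/n^{b-1}). \]
The first inequality also gives $|\partial_aH_0|=o(n^a)$.

Lov\'asz's version of the Kruskal--Katona theorem~\cite[Problem 13.31]{L}
states that a $p$-graph $F$ with $\binom xp$ edges, where $x\ge p$ is real,
has $|\partial_iF|\ge\binom xi$ for $1\le i\le p$. Write
$|\partial H_0|=\binom x{r-1}$. Then $\binom xa\le|\partial_aH_0|$, so
$x=o(n)$. Using~\eqref{shadow} and $b\ge2$,
\[ |H_0|\le2^rk\binom x{r-1}\le2^rk\,x^{b-1}|\partial_aH_0|
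 =O\big((x/n)^{b-1}|H_0|\big)=o(|H_0|), \]
a contradiction. \qed

\section{Concluding remarks}

{\bf The case $a=b=2$.} Claim~1 can fail here, because a regular edge may
have three forced vertices. The coloring of Section~\ref{one}, with a count
like the one in~\cite{FK}, handles this case and completes the proofs of
Theorems~\ref{path} and~\ref{sym}. By symmetry and~\eqref{lower}, it suffices
to show that a $\TT$-free $H$ has at most $(t-1)\binom n3+o(n^3)$ edges.

Take $C$ from Lemma~\ref{greedy} for all splits of $H$, and color $[n]$ as in
Section~\ref{one} with $q=\lceil n^{1/7}\rceil$ colors. Consider the triples
$(A,y,z)$ such that $|A|=2$ and $A\cup\{y,z\}$ is a rainbow edge. Their
{\em type} consists of the color set of $A$ and the color of $z$. Within each
type, repeatedly delete all remaining triples
\begin{itemize}
\item[(i)] with given $A$ and $z$, if there are at most $t-1$ of them;
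\item[(ii)] with given $A$ and $y$, if there are at most $k$ of them, adding
their vertices $z$ to $C(A\cup\{y\})$;
\item[(iii)] with given $y$ and $z$, if some set of at most $k$ vertices other
than $y,z$ meets all their sets $A$, adding this set to $C(\{y,z\})$.
\end{itemize}
If any triples of some type survived, we could embed $\TT$ greedily, with sets
$A$ for $U$ and pairs $(y,z)$ for $V$. To extend from $(y,z)$, use the failure
of (iii). To extend from $A$, take a surviving triple $(A,y,z)$. The failure
of (i) lets us replace $y$ by an unused vertex, since the colors rule out
every collision except with the at most $t-1$ earlier vertices $y$. The
failure of (ii) then lets us replace $z$. So every triple is deleted.

The enlarged mapping $C$ has width $O(q^3)$, so all but $o(n^3)$ edges are
rainbow and regular. Let $E$ be such an edge. Every split of $E$ has a part
with exactly one forced vertex, so $E$ has one or three forced vertices. In
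either case $E$ has three triples $(A,y,z)$ in which $y$ is forced and $z$ is
not, and in each of them $A$ has zero or two forced vertices. Such a triple
was not deleted by (ii), as $z$ is not forced, nor by (iii),
by~\eqref{reg}. Rule (i) deletes at most $3(t-1)\binom n3$ triples in all,
so there are at most $(t-1)\binom n3$ such edges $E$. \qed

\medskip
{\bf What remains.} Conjecture 12 of~\cite{FJKMV} also predicts stability. We
have proved this only when $r\ge5$ and a smallest part of $T$ contains a leaf.
When the larger part of $T$ is blown up to single vertices, the lower
bound~\eqref{lower} need not be asymptotically sharp~\cite{FJKMV,FK}, and our
method does not determine the answer. This includes the paths
$P_\ell(1,r-1)$ with even $\ell\ge6$.

\begin{thebibliography}{99}

\bibitem{BBS} D. Brada\v c, M. Buci\'c and B. Sudakov, Tur\'an numbers of
sunflowers, {\em Proc. Amer. Math. Soc.} 151 (2023), 961--975.

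\bibitem{EG} P. Erd\H os and T. Gallai, On maximal paths and circuits of
graphs, {\em Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

\bibitem{FF} P. Frankl and Z. F\"uredi, Exact solution of some Tur\'an-type
problems, {\em J. Combin. Theory Ser. A} 45 (1987), 226--262.

\bibitem{F} Z. F\"uredi, On finite set-systems whose every intersection is a
kernel of a star, {\em Discrete Math.} 47 (1983), 129--132.

\bibitem{FJ} Z. F\"uredi and T. Jiang, Tur\'an numbers of hypergraph trees,
arXiv:1505.03210.

\bibitem{FJKMV} Z. F\"uredi, T. Jiang, A. Kostochka, D. Mubayi and
J. Verstra\"ete, Extremal problems for hypergraph blowups of trees,
{\em SIAM J. Discrete Math.} 37 (2023), 2397--2416. Statement numbers and
descriptions of proofs refer to arXiv:2003.00622.

\bibitem{FK} Z. F\"uredi and A. Kostochka, Tur\'an number for bushes,
{\em Electron. J. Combin.} 32(4) (2025), P4.55.

\bibitem{FO} Z. F\"uredi and L. \"Ozkahya, Unavoidable subhypergraphs:
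$\mathbf a$-clusters, {\em J. Combin. Theory Ser. A} 118 (2011), 2246--2256.

\bibitem{L} L. Lov\'asz, {\em Combinatorial Problems and Exercises},
North-Holland, Amsterdam, 1979.

\bibitem{MV} D. Mubayi and J. Verstra\"ete, Kalai's conjecture for tight
trees, arXiv:2609.08012.

\end{thebibliography}
\end{document}
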